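\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BB}{\overline{B}}
\newcommand{\BG}{{B^{\Gamma}}}
\newcommand{\LG}{\mathcal{L}^{\Gamma}}
\newcommand{\DG}{\Delta^{\Gamma}}
\newcommand{\GH}{\Gamma^{\#}}
\newcommand{\CG}{\cdot_{\Gamma}}
\newcommand{\di}{\diamond}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newcommand{\tw}[1]{{}_{\scriptscriptstyle[#1]}}
\allowdisplaybreaks

\begin{document}

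\title{A short proof of the cotwist theorem for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Majid that an invertible left 2-cocycle $\Gamma$ deforms a left Hopf algebroid $\cL$ over $B$ to a left Hopf algebroid $\LG$ over a new base $\BG$, and that the anti-left Hopf property is preserved. The cocycle condition is used once, to obtain an associative product between elements of comodules. We then regard $\Delta X$ as a coinvariant element of a tensor product of two comodules. This leads to one identity which gives both the multiplicativity of the new coproduct and the bijectivity of the two Galois maps. The counit axioms follow formally. No flatness is assumed.
\end{abstract}
\maketitle

\begin{quote} 2020 Mathematics Subject Classification: 16T05, 16T15, 18M05\end{quote}

\section{Introduction}

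To deform a Hopf algebroid of classical origin into one over a noncommutative space, one needs a construction that changes the base algebra. Xu \cite{Xu} gave such a twist and applied it to differential operators. The cotwists of \cite{Boehm,HM22} keep the base fixed, and a cotwist dual to Xu's was found by Han and Majid \cite{HM}, who used it to quantise Hopf algebroids of jets. Their main theorem \cite[Thm.~3.10]{HM} produces a left Hopf algebroid $\LG$ over an algebra $\BG$ from a left Hopf algebroid $\cL$ over $B$ and an invertible left 2-cocycle $\Gamma$. The base, product, coproduct and counit all change. The proof in \cite[Sec.~3.2]{HM} treats the Takeuchi condition, the counit laws, the character property, the multiplicativity of the coproduct and the Galois map separately, each by a calculation in which nested occurrences of $\Gamma$ are rebracketed.

We prove the same theorem, with the same formulae for all structure maps, without these calculations, see Theorem~\ref{thm:main}. The cocycle gives a natural associative product $m\star n\in M\ot_BN$ on elements of comodules, which is just $m\ot n$ if either factor is coinvariant. The point is that $\cL\di_B\cL$ is a tensor product of two comodules in which every $\Delta X$ is coinvariant, and that the new coproduct is by definition a factorisation of $\Delta X$ as a $\star$-product. The Takeuchi condition then says that coinvariants are central. Rebracketing one product of four factors gives Proposition~\ref{prop:key}, and three specialisations of it take care of multiplicativity and of the two Galois maps. Coassociativity comes from naturality of $\star$. We leave the counit to the end, when its axioms follow from bijectivity of the Galois map by an argument in which no cocycle appears.

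Several ingredients are taken from earlier work. Lemma~\ref{lem:star} and its consequences restate \cite[Sec.~3.1]{HM} and extend the usual twisting of comodule algebras \cite{Ma}. The use of two coactions on $\cL$ and the comparison (\ref{galois}) of old and new Galois maps are also from \cite{HM}. So are the splitting of the product into two commuting halves and the identity (\ref{mixed}), which are recorded there after the theorem. We prove all of these here. The second coaction is a case of the reversal of comodules in \cite{Hai,CGK}. The idea of extracting a counit from a Galois map is Van Daele's \cite{VD}, see \cite{TVD} for algebroids. The only results that we quote without proof are the standard ones on translation maps and comodules recalled in Section~\ref{secpre}.

We know of no other proof of the theorem in this generality. The Ehresmann construction of Han and Schauenburg \cite{HS25} also yields Hopf algebroids over a new base, but it assumes both Hopf conditions and faithful flatness, and that paper takes the cotwist itself from \cite{HM}. The Drinfeld twists obtained from cleft extensions in \cite{HS26} and the cochain twists of \cite{HM26} leave the base unchanged.

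\section{Preliminaries}\label{secpre}

We follow the conventions of \cite{HM}, except that we make no flatness assumption. Algebras are unital and over a field, sums are suppressed, and composition of maps is written by juxtaposition.

\subsection{Left bialgebroids and Hopf algebroids}
Let $\BB=\{\ol b\mid b\in B\}$ be the opposite of an algebra $B$. A $B^e$-ring is an algebra $\cL$ with algebra maps $B\to\cL$ and $\BB\to\cL$, the source and target, whose images commute. We write $b$ and $\ol b$ also for the images. For a left $B$-module $M$, let $\cL\di_BM$ be the quotient of $\cL\ot M$ by the relations $\ol bX\di m=X\di bm$. If $M$ is a bimodule, the Takeuchi product $\cL\times_BM$ consists of the sums $X\di m$ with $X\ol b\di m=X\di mb$ for all $b\in B$. Factorwise multiplication makes $\cL\times_B\cL$ an algebra and $\cL\di_B\cL$ a left module over it.

\begin{definition}\label{def:bgd}\cite{Boehm,Sch}
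A left bialgebroid over $B$ is a $B^e$-ring $\cL$ together with
\begin{itemize}
\item[(i)] an algebra map $\Delta:\cL\to\cL\times_B\cL$, $X\mapsto X\sw1\di X\sw2$, such that $\Delta(a\ol b)=a\di\ol b$ and $(\Delta\di\id)\Delta=(\id\di\Delta)\Delta$ as maps to $\cL\di_B\cL\di_B\cL$;
\item[(ii)] a linear map $\eps:\cL\to B$ such that
\begin{gather*}
\eps(1)=1,\qquad \eps(a\ol bX)=a\eps(X)b,\qquad \eps(X\sw1)X\sw2=X=\ol{\eps(X\sw2)}X\sw1,\\
\eps(X\eps(Y))=\eps(XY)=\eps(X\ol{\eps(Y)}).
\end{gather*}
\end{itemize}
Its Galois maps are
\begin{align*}
\lambda&:\cL\ot_{\BB}\cL\to\cL\di_B\cL,& \lambda(X\ot Y)&=\Delta(X)(1\di Y),\\
\mu&:\cL\ot_{B}\cL\to\cL\di_B\cL,& \mu(X\ot Y)&=\Delta(X)(Y\di 1).
\end{align*}
It is a left Hopf algebroid if $\lambda$ is bijective, and an anti-left Hopf algebroid if $\mu$ is.
\end{definition}

In a left Hopf algebroid, the translation map $X_+\ot X_-:=\lambda^{-1}(X\di1)$ obeys \cite[Prop.~3.7]{Sch}
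\begin{gather}
X\sw1{}_+\ot X\sw1{}_-X\sw2=X\ot1,\label{t1}\\
(XY)_+\ot(XY)_-=X_+Y_+\ot Y_-X_-,\qquad 1_+\ot1_-=1\ot1,\label{t2}\\
X_+\sw1\di X_+\sw2\ot X_-=X\sw1\di X\sw2{}_+\ot X\sw2{}_-,\label{t3}\\
X_+\ot(X_-\sw1\di X_-\sw2)=X_{++}\ot(X_-\di X_{+-}),\label{t4}\\
X_+\ol{\eps(X_-)}=X,\qquad X_+X_-=\eps(X),\label{t5}\\
(a\ol cXb\ol d)_+\ot(a\ol cXb\ol d)_-=aX_+b\ot dX_-c,\label{t6}\\
\ol bX_+\ot X_-=X_+\ot X_-\ol b.\label{t7}
\end{gather}
Here $\ot$ is over $\BB$, which in (\ref{t4}) acts on $\cL\di_B\cL$ by left multiplication on the last factor.

The map $\lambda$ makes sense without a counit, and (\ref{t5}) can be used to construct one, in the manner of \cite{VD,TVD}.

\begin{lemma}\label{lem:counit}
Let $\cH$ be an $A^e$-ring with injective source map and with a coproduct as in Definition~\ref{def:bgd}(i). Suppose that $\lambda$ is bijective and that $X_+X_-\in A$ for all $X\in\cH$. Then $\cH$ is a left Hopf algebroid over $A$ with counit $\eps(X):=X_+X_-$.
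\end{lemma}
\begin{proof}
Let $\cH$ act on $\cH\di_A\cH$ from the left through $\Delta$ and from the right on the second factor. Then $\lambda$ is an $\cH$-bimodule map, hence so is the map $E:\cH\di_A\cH\to\cH$ given by $\lambda^{-1}$ followed by the product. Right linearity gives $E(Y\di Z)=\eps(Y)Z$, and left linearity gives
\begin{equation}\label{eq:E}
\eps(X\sw1Y)X\sw2=X\eps(Y).
\end{equation}
We have $\eps(1)=1$ as $\lambda(1\ot1)=1\di1$, and $\eps(\ol aY)=\eps(Y)a$ as $\ol aY\di1=Y\di a$. The cases $X=a$ and $Y=1$ of (\ref{eq:E}) are $\eps(aY)=a\eps(Y)$ and $\eps(X\sw1)X\sw2=X$.

Thus $f(X):=\ol{\eps(X\sw2)}X\sw1$ is well defined and left $\ol A$-linear. By coassociativity,
\[ f(X\sw1)\di X\sw2Y=X\sw1\di\eps(X\sw2)X\sw3Y=X\sw1\di X\sw2Y,\]
so $f\di\id=\id$ because $\lambda$ is onto. Applying $Y\di Z\mapsto\ol{\eps(Z)}Y$ to $f(X)\di1=X\di1$ gives $f(X)=X$. Now $\eps$ applied to (\ref{eq:E}) gives
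\[\eps(X\eps(Y))=\eps(X\sw1Y)\eps(X\sw2)=\eps(f(X)Y)=\eps(XY).\]
The left side is unchanged if $Y$ is replaced by $\ol{\eps(Y)}$, which proves the last axiom.
\end{proof}

\subsection{Comodules}\label{seccom}
A (left) comodule over a left bialgebroid $\cL$ is a $B$-bimodule $M$ with a coassociative and counital map $\delta:M\to\cL\times_BM$, $m\mapsto m\sw{-1}\di m\sw0$, such that $\delta(amb)=am\sw{-1}b\di m\sw0$. Comodule maps are $B$-bimodule maps that respect $\delta$. Comodules form a monoidal category \cite{Sch98}, in which $M\ot_BN$ and the unit object $B$ have coactions
\[\delta(m\ot n)=m\sw{-1}n\sw{-1}\di(m\sw0\ot n\sw0),\qquad\delta(b)=b\di1.\]
A comodule algebra is an algebra in this category. An element $z\in M$ is coinvariant if $\delta(z)=1\di z$. In that case $\delta(zb)=b\di z$, so $zb=bz$ by counitality, and
\[\hat z:B\to M,\qquad b\mapsto bz\]
is a comodule map.

From now on $\cL$ is a left Hopf algebroid over $B$. It is a comodule algebra with coaction $\Delta$ and bimodule structure $aXb$, and we denote this comodule again by $\cL$. Let $\cR=\{X'\mid X\in\cL\}$ be a second copy of the vector space $\cL$, with
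\[ aX'b=(\ol bX\ol a)',\qquad \delta(X')=X_-\di (X_+)'.\]
The comodule axioms for $\cR$ are contained in (\ref{t4})--(\ref{t7}), and (\ref{t2}) says that $Y'\ot X'\mapsto(XY)'$ makes $\cR$ a comodule algebra. We identify
\[\cR\ot_B\cL=\cL\di_B\cL,\qquad X'\ot Y=X\di Y.\]
Then \emph{$\Delta X$ is coinvariant in $\cR\ot_B\cL$}, since by (\ref{t1})
\begin{equation}\label{coinv}
\delta(\Delta X)=X\sw1{}_-X\sw2\di\big((X\sw1{}_+)'\ot X\sw3\big)=1\di\Delta X.
\end{equation}

\section{Cotwist of a left Hopf algebroid}

We first turn the cocycle into a product on comodules, and then use this to build the product and the coproduct of $\LG$.

\subsection{Left 2-cocycles and the product $\star$}\label{secstar}

\begin{definition}\cite{HM}
A left 2-cocycle on $\cL$ is a linear map $\Gamma:\cL\ot_{\BB}\cL\to B$ such that
\begin{gather*}
\Gamma(\ol bX,Y)=\Gamma(X,Y)b,\qquad\Gamma(1,X)=\eps(X)=\Gamma(X,1),\\
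\Gamma(X\circ Y,Z)=\Gamma(X,Y\circ Z),\qquad\text{where}\quad X\circ Y:=\Gamma(X\sw1,Y\sw1)X\sw2Y\sw2.
\end{gather*}
\end{definition}

Fix such a $\Gamma$. For elements $m,n$ of comodules $M,N$, put
\[ m\star n:=\Gamma(m\sw{-1},n\sw{-1})m\sw0\ot n\sw0\in M\ot_BN.\]
This is well defined: $\Gamma(m\sw{-1},Z)m\sw0$ makes sense for each $Z\in\cL$ by left $\BB$-linearity of $\Gamma$, and the Takeuchi condition on $\delta(m)$ gives
\begin{equation}\label{bal}
\Gamma(m\sw{-1},\ol bZ)m\sw0=\Gamma(m\sw{-1}\ol b,Z)m\sw0=\Gamma(m\sw{-1},Z)m\sw0b.
\end{equation}

\begin{lemma}\label{lem:star}
For elements $l,m,n$ of any comodules,
\begin{itemize}
\item[(1)] $f(m)\star g(n)=(f\ot g)(m\star n)$ for comodule maps $f,g$;
\item[(2)] $(l\star m)\star n=l\star(m\star n)$;
\item[(3)] $m\star n=m\ot n$ if $m$ or $n$ is coinvariant.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition. Part (3) follows from $\Gamma(1,X)=\eps(X)=\Gamma(X,1)$, as coinvariants commute with $B$. By coassociativity of the coactions,
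\begin{equation}\label{dstar}
\delta(m\star n)=(m\sw{-1}\circ n\sw{-1})\di(m\sw0\ot n\sw0).
\end{equation}
The two sides of (2) are therefore $l\sw0\ot m\sw0\ot n\sw0$ multiplied on the left by $\Gamma(l\sw{-1}\circ m\sw{-1},n\sw{-1})$ and by $\Gamma(l\sw{-1},m\sw{-1}\circ n\sw{-1})$. These agree by the cocycle condition.
\end{proof}

We refer to (1) as naturality. Taking some of the comodules to be $B$, we see that $a\star b=\Gamma(a,b)$ makes $B$ an algebra $\BG$ with the same unit, that every comodule is a $\BG$-bimodule under $\star$, and that comodule maps are $\BG$-bilinear. By (2), there are $\BG$-bimodule maps
\[\GH_{M,N}:M\ot_{\BG}N\to M\ot_BN,\qquad m\ot n\mapsto m\star n.\]
As in \cite{HM}, $\Gamma$ is called \emph{invertible} if these are all bijective. A coinvariant $z$ is central for $\BG$ as well as for $B$, since $z=\hat z(1)$ gives
\begin{equation}\label{central}
a\star z=\hat z(a)=z\star a.
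\end{equation}
Finally, let $P$ be a comodule algebra with product $\nabla$. By Lemma~\ref{lem:star}, $\nabla(x\star y)$ is an associative product on $P$ with the same unit, which we call the \emph{twist} of $\nabla$. By naturality, $\hat1:\BG\to P$ is an algebra map for the twist, and twisted multiplication by $\hat1(a)$ on either side is the $\star$-action of $a$ on that side.

\subsection{The cotwisted product}
For $Z\in\cL$, the operator $m\mapsto\Gamma(m\sw{-1},Z)m\sw0$ is given on $\cL$ and on $\cR$ respectively by
\[ S_Z(X)=\Gamma(X\sw1,Z)X\sw2,\qquad T_Z(X)=X_+\ol{\Gamma(X_-,Z)},\]
and (\ref{bal}) reads $S_{\ol bZ}(X)=S_Z(X)b$ and $T_{\ol bZ}(X)=\ol b\,T_Z(X)$. Each operator is an endomorphism of the \emph{other} comodule. Indeed, $S_Z$ is $\BB$-bilinear, $T_Z$ is $B$-bilinear by (\ref{t6}), and (\ref{t3}), (\ref{t6}) give
\begin{equation}\label{ST}
\Delta T_Z(X)=X\sw1\di T_Z(X\sw2),\qquad S_Z(X)_+\ot S_Z(X)_-=S_Z(X_+)\ot X_-.
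\end{equation}
In this notation,
\[ X\star Y=S_{Y\sw1}(X)\ot Y\sw2,\qquad Y'\star X'=T_{X_-}(Y)'\ot(X_+)'.\]
The twist of the comodule algebra $\cL$ and the opposite of the twist of $\cR$ are thus
\[ X\circ Y=S_{Y\sw1}(X)Y\sw2,\qquad X\bullet Y:=X_+T_{X_-}(Y).\]
In particular, $\circ$ and $\bullet$ are associative with unit $1$. We now twist each of them again.

\begin{lemma}\label{lem:ring}
The products $q(X\ot Y)=X\bullet Y$ and $p(Y'\ot X')=(X\circ Y)'$ make $\cL$ and $\cR$ comodule algebras. The product
\begin{equation}\label{prod}
X\CG Y:=\Gamma(X\sw1,Y\sw1)X\sw2{}_+Y\sw2{}_+\ol{\Gamma(Y\sw2{}_-,X\sw2{}_-)}
\end{equation}
satisfies
\begin{equation}\label{two}
X\CG Y=q(X\star Y),\qquad (X\CG Y)'=p(Y'\star X'),
\end{equation}
and makes the vector space $\cL$ a $(\BG)^e$-ring $\LG$ with the original unit, source and target.
\end{lemma}
\begin{proof}
The maps $q,p$ are $B$-balanced and $B$-bilinear, because the bilinearity of $T_Z$ and $S_Z$ gives
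\[(aXb)\bullet(Yc)=a\big(X\bullet(bY)\big)c,\qquad(\ol aX)\circ(\ol bY\ol c)=\ol a\big((X\ol b)\circ Y\big)\ol c.\]
They respect the coactions because
\begin{align*}
\Delta(X\bullet Y)&=X_+\sw1Y\sw1\di X_+\sw2T_{X_-}(Y\sw2)=X\sw1Y\sw1\di(X\sw2\bullet Y\sw2),\\
(X\circ Y)_+\ot(X\circ Y)_-&=S_{Y\sw1}(X_+)Y\sw2{}_+\ot Y\sw2{}_-X_-=(X_+\circ Y_+)\ot Y_-X_-.
\end{align*}
In each line, the first step is (\ref{ST}) together with multiplicativity of $\Delta$ or (\ref{t2}), and the second is (\ref{t3}). This proves the first claim.

The first formula in (\ref{two}) is the definition (\ref{prod}). The second follows from it by using both parts of (\ref{ST}),
\[ S_{Y\sw1}(X)\bullet Y\sw2=S_{Y\sw1}(X_+)\,T_{X_-}(Y\sw2)=X_+\circ T_{X_-}(Y).\]
So $\CG$ is both the twist of $q$ and the opposite of the twist of $p$. By the end of Section~\ref{secstar}, it is associative with unit $1$, the maps $a\mapsto a$ and $a\mapsto\ol a$ from $\BG$ are an algebra map and an anti-algebra map, and
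\begin{equation}\label{act}
\begin{aligned}
a\CG X&=a\star X,&\qquad X\CG a&=X\star a,\\
(\ol a\CG X)'&=X'\star a,&\qquad (X\CG\ol a)'&=a\star X'.
\end{aligned}
\end{equation}
Since $\ol b$ is coinvariant in $\cL$, (\ref{central}) gives $a\CG\ol b=\ol b\CG a$.
\end{proof}

\subsection{The cotwisted coproduct and the Galois maps}
Now let $\Gamma$ be invertible. By (\ref{act}),
\[\LG\di_{\BG}\LG=\cR\ot_{\BG}\cL,\qquad \LG\ot_{\BG}\LG=\cL\ot_{\BG}\cL,\qquad \LG\ot_{\ol{\BG}}\LG\cong\cR\ot_{\BG}\cR,\]
the last by $X\ot Y\mapsto Y'\ot X'$. Moreover, $\LG\times_{\BG}\LG$ is exactly the space of $\BG$-central elements of the bimodule $\cR\ot_{\BG}\cL$. The maps $\GH_{\cR,\cL}$ and $\GH_{\cR,\cR}$ become bijections
\begin{align*}
J&:\LG\di_{\BG}\LG\to\cL\di_B\cL,& J(X\di Y)&=X'\star Y=T_{Y\sw1}(X)\di Y\sw2,\\
K&:\LG\ot_{\ol{\BG}}\LG\to\cL\ot_{\BB}\cL,& K(X\ot Y)&=X_+\ot T_{X_-}(Y),
\end{align*}
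and Lemma~\ref{lem:star}(3) gives
\begin{equation}\label{J1}
J(X\di1)=X\di1,\qquad J(1\di X)=1\di X.
\end{equation}
We set $\DG:=J^{-1}\Delta$ and write $\DG X=X\tw1\di X\tw2$. In other words,
\begin{equation}\label{defD}
(X\tw1)'\star X\tw2=\Delta X.
\end{equation}

\begin{proposition}\label{prop:key}
For every $X\in\cL$, we have $\DG X\in\LG\times_{\BG}\LG$. The formula $\Phi_X(Y\di Z)=(X\sw1\circ Y)\di(X\sw2\bullet Z)$ defines an endomorphism of $\cL\di_B\cL$, and
\begin{equation}\label{key}
J\big(\DG(X)\CG v\big)=\Phi_X(Jv)\qquad\text{for all }v\in\LG\di_{\BG}\LG.
\end{equation}
\end{proposition}
\begin{proof}
The element $z=\Delta X$ is coinvariant by (\ref{coinv}), hence $\BG$-central by (\ref{central}). As $J$ is an isomorphism of $\BG$-bimodules, $J^{-1}z$ is central too, which is the first claim. The map $\Phi_X$ is well defined, being the composite
\[\cR\ot_B\cL\xrightarrow{\ \id\ot\hat z\ot\id\ }\cR\ot_B\cR\ot_B\cL\ot_B\cL\xrightarrow{\ p\ot q\ }\cR\ot_B\cL.\]
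For $v=Y\di Z$, the left side of (\ref{key}) is
\begin{align*}
(X\tw1\CG Y)'\star(X\tw2\CG Z)&=p\big(Y'\star(X\tw1)'\big)\star q(X\tw2\star Z)\\
&=(p\ot q)(Y'\star z\star Z)=\Phi_X(Y'\star Z).
\end{align*}
The first step is (\ref{two}), the second is naturality, associativity and (\ref{defD}), and the third is naturality for $\hat z$.
\end{proof}

\begin{lemma}\label{lem:cop}
The map $\DG$ satisfies Definition~\ref{def:bgd}(i) for the $(\BG)^e$-ring $\LG$.
\end{lemma}
\begin{proof}
By (\ref{J1}), $\DG(a)=a\di1$ and $\DG(\ol a)=1\di\ol a$. Taking $v=\DG Y$ in (\ref{key}),
\[ J(\DG X\CG\DG Y)=(X\sw1\circ Y\sw1)\di(X\sw2\bullet Y\sw2)=\Delta\,q(X\star Y)=\Delta(X\CG Y),\]
where the second step uses (\ref{dstar}) and that $q$ is a comodule map. So $\DG$ is an algebra map.

For coassociativity, note that $X\mapsto\ol a\CG X=T_a(X)$ and $X\mapsto\ol aX$ are endomorphisms of the comodule $\cL$. For the rest of this proof we may therefore regard $N=\LG\di_{\BG}\LG$ and $\cL\di_B\cL$ as comodules through the structure of $\cL$ on the first factor alone. Then $J$ is a comodule map because each $T_Z$ is, and $\Delta$ is one by coassociativity. Hence $\DG:\cL\to N$ is a comodule map, so that
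\begin{equation}\label{mixed}
X\sw1\di_B\DG X\sw2=\Delta X\tw1\di_{\BG}X\tw2.
\end{equation}
By naturality, $J$ commutes with $T_a$ acting on the second factor, so $J\di_{\BG}\id$ is well defined and bijective. Naturality for the comodule maps $\cL\to N$, $Y\mapsto Y\di Z$, shows that it sends $X\di n$ to $X'\star n$ for all $n\in N$. Using naturality for $\DG$ with (\ref{defD}), and then (\ref{mixed}), we get
\begin{align*}
(J\di\id)(X\tw1\di\DG X\tw2)&=(X\tw1)'\star\DG X\tw2=X\sw1\di\DG X\sw2\\
&=\Delta X\tw1\di X\tw2=(J\di\id)(\DG X\tw1\di X\tw2).
\end{align*}
It remains to cancel $J\di\id$.
\end{proof}

We can now prove \cite[Thm.~3.10]{HM}, including the ring and coring structures that its statement refers to.

\begin{theorem}\label{thm:main}
Suppose that $\cL$ is a left Hopf algebroid over $B$ with an invertible left 2-cocycle $\Gamma$. Then $\LG$, with the product (\ref{prod}), the original unit, source and target, and
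\[\DG=J^{-1}\Delta,\qquad\eps^\Gamma(X)=\Gamma(X_+,X_-),\]
where $J(X\di Y)=X_+\ol{\Gamma(X_-,Y\sw1)}\di Y\sw2$, is a left Hopf algebroid over $\BG$. It is an anti-left Hopf algebroid if and only if $\cL$ is.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:ring} and~\ref{lem:cop}, the Galois maps $\lambda^\Gamma,\mu^\Gamma$ of $\LG$ are defined. Take $v=1\di Y$ and $v=Y\di1$ in (\ref{key}) and use (\ref{J1}). This gives
\begin{equation}\label{galois}
\begin{aligned}
J\lambda^\Gamma(X\ot Y)&=X\sw1\di(X\sw2\bullet Y)=\lambda K(X\ot Y),\\
J\mu^\Gamma(X\ot Y)&=(X\sw1\circ Y)\di X\sw2=\mu\,\GH_{\cL,\cL}(X\ot Y),
\end{aligned}
\end{equation}
where the equalities on the right are (\ref{t3}) and coassociativity of $\Delta$ respectively. Hence $\lambda^\Gamma$ is bijective, and $\mu^\Gamma$ is bijective if and only if $\mu$ is.

For the counit, let $U\ot V=(\lambda^\Gamma)^{-1}(X\di1)$. By (\ref{galois}) and (\ref{J1}), $K(U\ot V)=X_+\ot X_-$. The second formula in (\ref{two}) says that $\CG$ is $K$ followed by $\circ$. So, by (\ref{t4}),
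\[ U\CG V=X_+\circ X_-=S_{X_-\sw1}(X_+)X_-\sw2=S_{X_-}(X_{++})X_{+-}.\]
For all $Y,Z\in\cL$, (\ref{ST}) and (\ref{t5}) give
\[ S_Z(Y_+)Y_-=\eps(S_Z(Y))=\Gamma(Y\sw1,Z)\eps(Y\sw2)=\Gamma(Y,Z).\]
Therefore $U\CG V$ is the image of $\Gamma(X_+,X_-)$ under the source map, which is injective because $\eps$ splits it. Lemma~\ref{lem:counit} for $\cH=\LG$ and $A=\BG$ now shows that $\LG$ is a left Hopf algebroid with counit $\eps^\Gamma$.
\end{proof}

\begin{remark}
The proof inverts only three of the maps $\GH_{M,N}$. For $\LG$ to be a left Hopf algebroid, it is enough that $\GH_{\cR,\cL}$ and $\GH_{\cR,\cR}$ be bijective. The anti-left statement also uses $\GH_{\cL,\cL}$.
\end{remark}

\end{document}
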